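# A short proof of Viselter's theorem on asymptotically invariant convolution semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viselter used convolution semigroups to characterize the second countable locally compact quantum groups whose dual is co-amenable and either fails property (T) or has the Haagerup property. We give a short proof of his theorem that uses only bounded operators. We construct one semigroup, as a limit of compound Poisson semigroups, and read off its behaviour at both $t\to0$ and $t\to\infty$ from the inequalities $1-x\le e^{-x}\le(1+x)^{-1}$.

## 1. Introduction

Let $\mathbb G$ be a second countable locally compact quantum group [KV, Ku], and put
$$A=C_0^{\mathrm u}(\mathbb G),\qquad B=C_0(\hat{\mathbb G}).$$
The convolution algebra $(A^*,\star)$ has the co-unit $\epsilon$ as its unit and contains $L^1(\mathbb G)$ as an ideal. Let $\mathbb W\in M(A\otimes B)$ be the half-universal left regular representation, and let $\tau,\hat\tau$ be the scaling groups. The Fourier transform and its twisted version are
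$$\lambda(\mu)=(\mu\otimes\mathrm{id})(\mathbb W),\qquad F(\mu)=\hat\tau_{i/4}(\lambda(\mu))\qquad(\mu\in A^*).$$
The map $F$ is denoted $\tilde\lambda$ in [V].

A *convolution semigroup of states* is a family $(\mu_t)_{t\ge0}$ of states of $A$ with $\mu_0=\epsilon$ and $\mu_{s+t}=\mu_s\star\mu_t$. It is *$w^*$-continuous*, or *norm continuous*, if $\mu_t\to\epsilon$ in that topology as $t\to0^+$. It is *symmetric* if $\mu_t\circ R=\mu_t$ for all $t$, where $R$ is the unitary antipode of $A$.

**Theorem** (Viselter [V, Theorem B], in the symmetric form proved in [V, §3]). *Consider the following condition on a convolution semigroup of states:*
$$\begin{gathered}\|F(\mu_t)\|=1\quad\text{for all }t\ge0,\\ \lim_{t\to\infty}\|F(\omega\star\mu_t-\mu_t)\|=0\quad\text{for all states }\omega\in L^1(\mathbb G).\end{gathered}\tag{$*$}$$

**(a)** *$\hat{\mathbb G}$ is co-amenable and does not have property (T) if and only if some symmetric, $w^*$-continuous convolution semigroup of states on $\mathbb G$ satisfies $(*)$ and is not norm continuous.*

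**(b)** *$\hat{\mathbb G}$ is co-amenable and has the Haagerup property if and only if some symmetric, $w^*$-continuous convolution semigroup of states on $\mathbb G$ satisfies $(*)$ and has $F(\mu_t)\in B$ for all $t>0$.*

### Previous work

Without co-amenability and $(*)$, these equivalences are due to Akemann and Walter [AW] when $\hat{\mathbb G}$ is a group. Skalski and Viselter [SV1, Theorems 4.6 and 4.12] proved them in general, using noncommutative Dirichlet forms.

The only earlier proof of the Theorem that I know is the one in [V]. It has five stages.

1. It takes one semigroup from the Skalski–Viselter theorems.
2. It obtains a second, asymptotically invariant semigroup from the quantum version [KNR, Theorem 4.1] of the theorem of Rosenblatt and Kaimanovich–Vershik.
3. It merges the two by applying the Trotter product formula on each of $A$, $L^2(\mathbb G)$ and $B$, together with the correspondence between convolution semigroups and completely positive semigroups.
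4. It transfers asymptotic invariance by comparing spectral projections of the generators.
5. It proves $F(\mu_t)\in B$ by a Dyson–Phillips expansion.

### What is new

The proof below uses none of these five ingredients and no result of [V]. In their place is one elementary statement, Proposition 1. Given a suitable list of bounded generators, it produces a semigroup dominated by the resolvent of every generator on the list. Each required property is then obtained by putting appropriate generators on the list.

The proof also gives a rate. For any prescribed dense sequence $(\omega_n)$ of states in $L^1(\mathbb G)$, the semigroups in (a) and (b) can be chosen so that
$$\|F(\omega_n\star\mu_t-\mu_t)\|\le\sqrt{2^n/t}\qquad(n\ge1,\ t>0).\tag{1}$$

Several ideas are borrowed. Summing rescaled generators is the classical device of [AW]. Resolvents of partial sums appear in the constructions of [Sa] and [CS], and Step 1 below is the usual argument for monotone convergence of forms [Si]. Adding a generator for long times to one for short times is the strategy of [V], and the easy "if" directions are argued as they are there.

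## 2. Background

The algebra $B$ acts faithfully and nondegenerately on $L^2(\mathbb G)$, and $M(B)\subseteq L^\infty(\hat{\mathbb G})$. Bounded functionals are extended strictly to multiplier algebras. By second countability, $L^1(\mathbb G)$ and $B=\overline{\lambda(L^1(\mathbb G))}$ are separable.

We use three basic properties of $F$.

**(F1)** $F:A^*\to M(B)$ is an injective, contractive, unital homomorphism, and $F(\nu\circ R)=F(\nu)^*$ for positive $\nu$.

**(F2)** There is a contractive linear anti-homomorphism $L^1(\hat{\mathbb G})\to A$, $\phi\mapsto a_\phi$, such that $\mu(a_\phi)=\phi(F(\mu))$ for all $\mu\in A^*$. In particular, $F$ is continuous from the $w^*$-topology to the weak operator topology.

**(F3)** If a net of states $\nu_i$ converges to $\epsilon$ in the $w^*$-topology, then $F(\nu_i)\to1$ strictly.

For (F1) and (F2), see [SV1, Lemma 2.14] and [SV2, §1 and Definition 2.1 through Lemma 2.3]. In the notation of those papers, $F(\mu)=(\widetilde R^{(2,\varphi)}_{\bar\mu})^*$ and $a_\phi=(\mathfrak a_{\bar\phi})^*$. The adjoint formula in (F1) is their identity $R(\mathfrak a_\phi)=\mathfrak a_\phi^*$ for positive $\phi$. Fact (F3) is part of [SV1, Lemma 2.17].

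We use the three properties of $\hat{\mathbb G}$ in the following standard forms, none of which involves semigroups.

**(T)** $\hat{\mathbb G}$ has property (T) if and only if every net of states of $A$ converging to $\epsilon$ in the $w^*$-topology converges in norm [DSV, Theorem 6.1].

**(H)** $\hat{\mathbb G}$ has the Haagerup property if and only if there is a net of states $\nu_i$ of $A$ with $F(\nu_i)\in B$ and $F(\nu_i)\to1$ strictly [SV1, Proposition 4.9].

**(C)** $\hat{\mathbb G}$ is co-amenable if and only if $|\omega(1)|\le\|F(\omega)\|$ for all $\omega\in L^1(\mathbb G)$. In that case $B$ has a character $\hat\epsilon$ with $\hat\epsilon(F(\mu))=\mu(1)$ for all $\mu\in A^*$.

Fact (C) is usually stated for $\lambda$: co-amenability holds exactly when $\lambda(\omega)\mapsto\omega(1)$ extends to a character $\hat\epsilon$ of $B$, that is, when $|\omega(1)|\le\|\lambda(\omega)\|$ on $L^1(\mathbb G)$ [BT, Theorem 3.1]. To pass to $F$, consider the dense subspace of those $\omega\in L^1(\mathbb G)$ for which $t\mapsto\omega\circ\tau_t$ has an entire extension $z\mapsto\omega^z$. The map $\omega\mapsto\omega^{-i/4}$ is a bijection of this subspace, it preserves $\omega(1)$, and $F(\omega)=\lambda(\omega^{-i/4})$. Hence the two inequalities are equivalent, and $\hat\epsilon(F(\omega))=\omega(1)$ on $L^1(\mathbb G)$. Applying this to $\mu\star\omega$, with $\omega$ a state, gives the formula for all $\mu\in A^*$.

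## 3. The construction

Fix a strictly positive element $b$ of the separable algebra $B$. Every state of $B$ takes a positive value at $b$. In particular, $b$ is injective on $L^2(\mathbb G)$, so it has dense range.

For a state $\nu$ of $A$, put
$$h(\nu)=1-\operatorname{Re}F(\nu)=F\big(\epsilon-\tfrac12(\nu+\nu\circ R)\big).$$
Then $0\le h(\nu)\le2$. Recall that inversion reverses the order of positive invertible operators.

**Proposition 1.** *Suppose that $\hat{\mathbb G}$ is co-amenable. Let $c_k>0$ be numbers and $\sigma_k$ states of $A$, for $k\ge1$, such that*
$$\sum_k c_k\|b\,h(\sigma_k)\,b\|<\infty.$$
*Then there is a symmetric, $w^*$-continuous convolution semigroup of states $(\mu_t)$ such that the operators $T_t=F(\mu_t)$ have norm $1$ and satisfy*
$$0\le T_t\le\big(1+t\,c_k\,h(\sigma_k)\big)^{-1}\qquad(t\ge0,\ k\ge1).\tag{2}$$

*Proof.* Put
$$\theta_N=\sum_{k\le N}\frac{c_k}{2}(\sigma_k+\sigma_k\circ R),\qquad H_N=\sum_{k\le N}c_k\,h(\sigma_k).$$
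Since $\theta_N$ is positive, $\mu_t^N=e^{-t\theta_N(1)}\exp_\star(t\theta_N)$ is a state. By (F1), $F(\mu^N_t)=e^{-tH_N}$.

*Step 1: the limit.* The positive contractions $Q_N=(1+H_N)^{-1}$ decrease, so they converge strongly to some $Q$. For $t>0$ we have $e^{-tH_N}=f_t(Q_N)$, where
$$f_t(x)=e^{t-t/x}\quad(0<x\le1),\qquad f_t(0)=0.$$
The function $f_t$ is continuous on $[0,1]$, so it is a uniform limit of polynomials. Hence $e^{-tH_N}$ converges strongly to $T_t:=f_t(Q)$. With $T_0:=1$, these are positive contractions satisfying $T_sT_t=T_{s+t}$.

Let $\mu_t$ be a $w^*$-cluster point of $(\mu^N_t)_N$. It is a positive contractive functional, and $F(\mu_t)=T_t$ by (F2). By (F1), and in particular the injectivity of $F$, we get $\mu_0=\epsilon$, $\mu_s\star\mu_t=\mu_{s+t}$ and $\mu_t\circ R=\mu_t$.

*Step 2: the inequality $e^{-x}\le(1+x)^{-1}$.* For $N\ge k$,
$$e^{-tH_N}\le(1+tH_N)^{-1}\le\big(1+t\,c_k\,h(\sigma_k)\big)^{-1}.$$
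Letting $N\to\infty$ gives (2).

*Step 3: the inequality $1-x\le e^{-x}$.* The series $D=\sum_kc_k\,b\,h(\sigma_k)\,b$ converges in norm in $B$, and
$$b(1-e^{-tH_N})b\le t\,bH_Nb\le tD.$$
Letting $N\to\infty$ gives
$$0\le b(1-T_t)b\le tD.\tag{3}$$
Since $b$ has dense range and the $T_t$ are contractions, $T_t\to1$ in the weak operator topology as $t\to0^+$. By (F2) and injectivity, $\epsilon$ is the only $w^*$-cluster point of the bounded net $(\mu_t)$ as $t\to0^+$. So $(\mu_t)$ is $w^*$-continuous.

*Step 4: no mass is lost.* By (C), $\hat\epsilon(h(\sigma_k))=0$ for every $k$, so $\hat\epsilon(D)=0$. Applying $\hat\epsilon$ to (3) gives $\hat\epsilon(b)^2(1-\hat\epsilon(T_t))=0$. Since $\hat\epsilon(b)>0$, we obtain $\mu_t(1)=\hat\epsilon(T_t)=1$. Thus $\mu_t$ is a state and $\|T_t\|=1$. ∎

For part (a) we need to know that $h(\nu)$ detects the distance from $\nu$ to $\epsilon$. This follows from the familiar argument with a vector of least norm. Compare [DSV, §6] and [SV1, §4].

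**Lemma 2.** *Every state $\nu$ of $A$ satisfies $\|\nu-\epsilon\|\le4\|h(\nu)\|$.*

*Proof.* Let $\pi$ be the GNS representation of $\nu$, with cyclic unit vector $\xi$. By (F2),
$$K=\{\pi(a_\phi):\phi\in L^1(\hat{\mathbb G})\text{ a state}\}$$
is a convex semigroup of contractions. It therefore fixes the unique vector $\eta$ of least norm in the closed convex set $\overline{K\xi}$. We have $\epsilon(a_\phi)=\phi(1)$, and the range of $\phi\mapsto a_\phi$ is dense in $A$ because $F$ is injective. Hence $\pi(a)\eta=\epsilon(a)\eta$ for all $a\in A$.

For every state $\phi\in L^1(\hat{\mathbb G})$,
$$\|\xi-\pi(a_\phi)\xi\|^2\le2-2\operatorname{Re}\nu(a_\phi)=2\phi(h(\nu)).$$
So $\|\xi-\eta\|^2\le2\|h(\nu)\|$. For $a\in A$, both $X=\pi(a)-\epsilon(a)1$ and $X^*$ annihilate $\eta$. Therefore
$$|\nu(a)-\epsilon(a)|=|\langle X(\xi-\eta),\xi-\eta\rangle|\le4\|a\|\,\|h(\nu)\|.\qquad∎$$

## 4. Proof of the Theorem

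### The "only if" directions

Assume that $\hat{\mathbb G}$ is co-amenable and satisfies the other hypothesis of (a) or (b). In both cases there is a net of states $\nu_i$ with $F(\nu_i)\to1$ strictly and with the following additional property.

- In case (a), $\|h(\nu_i)\|\ge\delta$ for some fixed $\delta>0$. Indeed, by (T) and passage to a subnet, there is a net of states converging to $\epsilon$ in the $w^*$-topology with $\|\nu_i-\epsilon\|\ge4\delta$. Now apply (F3) and Lemma 2.
- In case (b), $F(\nu_i)\in B$. This is (H).

Strict convergence gives $\|b\,h(\nu_i)\,b\|\to0$. Choose members $\nu_1,\nu_2,\dots$ of the net with $\|b\,h(\nu_n)\,b\|\le2^{-n}$. Let $(\omega_n)$ be a norm-dense sequence in the set of states in $L^1(\mathbb G)$.

Apply Proposition 1 to the list $(c_k,\sigma_k)$ consisting of all the pairs
$$(n,\nu_n)\quad\text{and}\quad(2^{-n},\omega_n),\qquad n\ge1.$$
Its hypothesis holds because $\sum_n(n+2\|b\|^2)2^{-n}<\infty$. We obtain a symmetric, $w^*$-continuous convolution semigroup of states $(\mu_t)$ such that $T_t=F(\mu_t)$ has norm $1$ and, for all $n$ and $t$,
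$$0\le T_t\le\big(1+t2^{-n}h(\omega_n)\big)^{-1},\tag{4}$$
$$0\le T_t\le\big(1+tn\,h(\nu_n)\big)^{-1}.\tag{5}$$

*Asymptotic invariance.* Fix $n$ and $t>0$, and put $C=1-F(\omega_n)$ and $s=t2^{-n}$. Since $F(\omega_n)$ is a contraction, $C^*C\le2h(\omega_n)$. So (4) at time $2t$ gives $T_t^2=T_{2t}\le(1+sC^*C)^{-1}$. Consequently
$$\|CT_t\|^2=\|CT_t^2C^*\|\le\|C(1+sC^*C)^{-1}C^*\|=\|C^*C(1+sC^*C)^{-1}\|\le\frac1s.$$
This is (1). For an arbitrary state $\omega\in L^1(\mathbb G)$ it follows that
$$\limsup_{t\to\infty}\|F(\omega\star\mu_t-\mu_t)\|\le\inf_n\|\omega-\omega_n\|=0.$$
Thus $(*)$ holds.

*Case (a).* By (5), for every $t>0$ and every $n$,
$$\|\epsilon-\mu_t\|\ge\|1-T_t\|\ge\big\|1-(1+tn\,h(\nu_n))^{-1}\big\|\ge\frac{tn\delta}{1+tn\delta}.$$
Letting $n\to\infty$ gives $\|\epsilon-\mu_t\|\ge1$. So $(\mu_t)$ is not norm continuous.

*Case (b).* Let $q:M(B)\to M(B)/B$ be the quotient map. Since $F(\nu_n)\in B$, we have $q(h(\nu_n))=q(1)$. So (5) gives $\|q(T_t)\|\le(1+tn)^{-1}$ for every $n$. Hence $T_t\in B$ for every $t>0$.

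### The "if" directions

Let $(\mu_t)$ be a $w^*$-continuous convolution semigroup of states satisfying $(*)$. Symmetry is not needed here. By linearity,
$$\|F(\omega)F(\mu_t)-\omega(1)F(\mu_t)\|\xrightarrow[t\to\infty]{}0\qquad(\omega\in L^1(\mathbb G)).$$
Since $\|F(\mu_t)\|=1$, this gives $|\omega(1)|\le\|F(\omega)\|$. So $\hat{\mathbb G}$ is co-amenable by (C).

If $(\mu_t)$ is not norm continuous, then $\hat{\mathbb G}$ does not have property (T), by (T). If $F(\mu_t)\in B$ for all $t>0$, then (F3) shows that $(\mu_t)_{t\to0^+}$ is a net as in (H). So $\hat{\mathbb G}$ has the Haagerup property. ∎

**Remark.** The construction uses co-amenability only in Step 4. Without it, $t\mapsto\mu_t(1)$ is still multiplicative and tends to $1$ as $t\to0^+$, so one can replace $\mu_t$ by the state $\mu_t/\mu_t(1)$. This preserves both the failure of norm continuity and the condition $F(\mu_t)\in B$. The argument therefore also reproves, without Dirichlet forms, the existence statements from [SV1, Theorems 4.6 and 4.12] that [V] takes as input.
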